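# Tight Approximation Bounds for Commitment in Bayesian Security Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A defender who protects a set of targets rarely knows the attacker's preferences exactly. The standard response is to put a prior on several attacker types and commit to the best randomized allocation of resources. Computing this commitment is NP-hard, and to the best of our knowledge the question of how well it can be approximated has remained open.

In this paper we determine the best polynomial-time guarantee in three regimes. With $k$ types, factor $k$ is achievable and $k^{1-\varepsilon}$ is NP-hard. When the defender's payoffs lie within a factor $H$ of each other and resources are ample, a threshold strategy achieves $1+\ln H$, and $(1-\varepsilon)\ln H$ is NP-hard for large $H$. With a single resource, the trivial factor $H$ is optimal under the Small Set Expansion Hypothesis. We also show that, unless NP = RP, no efficient online algorithm competes with a constant fraction of the best commitment.

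## I. Introduction

Security games describe a defender who spreads a few resources over many targets and an attacker who studies her randomized allocation before striking [1]. If the attacker's payoffs are known, linear programming finds the best allocation [2], [3]. In most applications they are not known, and the defender works with a prior over attacker *types* [4], [5].

This change makes the problem NP-hard [6]. The literature has responded with integer programs and heuristics [4], [5]. The former can take exponential time and the latter come without worst-case guarantees. NP-hardness alone leaves room for a constant-factor algorithm, or even an approximation scheme. This raises the question of what a defender can guarantee in polynomial time.

In this paper, we answer the question with matching upper and lower bounds. Our algorithms fix a payoff level and compute the least coverage that secures this level against a chosen set of types. Our lower bounds show that, in the worst case, essentially nothing better can be done efficiently. Four messages emerge.

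1. Restricting the defender to one payoff threshold costs only a logarithmic factor, whatever the number of resources.
2. With ample resources the best threshold is easy to find, and its guarantee $1+\ln H$ is optimal, including the leading constant.
3. Scarcity raises the best factor from about $\ln H$ to $H$, assuming the Small Set Expansion Hypothesis (SSEH).
4. When payoffs and priors are unrestricted, planning against a single type is essentially optimal.

### A. Related Work

*a) Commitment against several types.* Conitzer and Sandholm [2] prove that commitment is NP-hard in general Bayesian games. Letchford et al. [7] show that in those games the approximation factor is governed by the number of types. This does not settle the case of security games, where the defender's payoff is independent of the type and depends only on the attacked target and its coverage. For security games, the closest result is the strong NP-hardness theorem of Li et al. [6]. Balcan et al. [8] give no-regret algorithms for the repeated game, whose running time is exponential. Our coverage vectors use the idea of equalizing attacker utilities from Kiekintveld et al. [3].

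*b) Thresholds in pricing and assortment.* Our logarithmic guarantee follows the analysis of a single price by Guruswami et al. [9] and of revenue-ordered assortments by Berbeglia and Joret [10]. The additional step here is to show that one coverage vector serves all selected types at once.

Aouad et al. [11] prove $n^{1-\varepsilon}$ and $\log^{1-\varepsilon}$ hardness for assortment optimization, and Chalermsook et al. [12] prove related bounds for pricing. Our proof of Theorem 2(a) adapts the independent set reduction of [11] to fractional coverage. The proof of Theorem 2(b) uses Label Cover in the manner of Feige's reduction for set cover [13].

Section II defines the game. Section III gives the algorithms (Theorem 1) and Section IV the lower bounds (Theorem 2). Section V works through an example and Section VI concludes. Two technical proofs appear in the Appendix.

**Notational Conventions:** We write $[q]=\{1,\dots,q\}$ and $x_+=\max\{x,0\}$. Inequalities and maxima between vectors are taken coordinatewise. For a set $S$ of types, $p(S)$ is its prior probability. All inputs are rational numbers written in binary.

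## II. The Commitment Game

The defender has $m$ resources and a set $T$ of $n$ targets, with $1\le m\le n$. She commits to a distribution over sets of at most $m$ targets. Payoffs depend on this distribution only through the probability $c_t$ that each target $t$ is covered. The achievable coverage vectors [3] form the set
$$C_m=\Big\{c\in[0,1]^T:\ \sum_t c_t\le m\Big\}.$$

**Definition 1 (Bayesian security game).** A game consists of $T$, $m$, and

- a set $\Theta$ of $k$ types with prior probabilities $p_\theta>0$;
- defender payoffs $U_t(x)=U_t^0+x(U_t^1-U_t^0)$, where $0\le U_t^0<U_t^1$;
- attacker payoffs $A_{\theta t}(x)=R_{\theta t}-L_{\theta t}x$, where $L_{\theta t}>0$.

Here $x$ is the coverage of the attacked target $t$.

Type $\theta$ observes $c$ and attacks a target maximizing $A_{\theta t}(c_t)$. Ties are resolved in the defender's favor. Let $V_\theta(c)$ be her resulting payoff, and put
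$$V(c)=\sum_\theta p_\theta V_\theta(c),\qquad \mathrm{OPT}=\max_{c\in C_m}V(c).$$
The maximum exists because each $V_\theta$ is upper semicontinuous. An *$\alpha$-approximation* returns $c\in C_m$ with $V(c)\ge \mathrm{OPT}/\alpha$.

The *range* of the game is $H=\max_tU_t^1/\min_tU_t^0$, which may be infinite. We write $p_{\min}=\min_\theta p_\theta$ and $\kappa=\min\{H,1/p_{\min}\}$. Resources are *ample* if $m=n$.

### A. Model discussion and limitations

Ample resources do not make the problem trivial. Covering a target that the defender can afford to lose may push the attacker toward one that she cannot. She may therefore leave resources idle. To require that all resources be used, add $m$ dummy targets that no type ever attacks.

Ratios require nonnegative payoffs, so they depend on where zero is placed. Theorem 2(c) also gives an additive lower bound, which has no such dependence. None of our lower bounds relies on the tie-breaking rule, because the good strategies in the reductions induce strict preferences.

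## III. Guarantees of Threshold Strategies

In this section, we reduce commitment to a choice of one payoff level and one set of types. Choosing the set leads to the following problem.

**Definition 2 (Union packing).** Given weights $p_\theta$, vectors $r_\theta\in[0,1]^T$ and a budget $m$, maximize $p(S)$ over the sets $S$ with $\max_{\theta\in S}r_\theta\in C_m$.

**Theorem 1.** *The following guarantees are achievable in polynomial time.*

*(a) For every $m$, factor $\min\{k,H\}$.*

*(b) With ample resources, factor $1+\ln\kappa$.*

*(c) For every $m$ and fixed $\varepsilon>0$, factor $(1+\varepsilon)\alpha(1+\ln\kappa)$, given an $\alpha$-approximation for union packing.*

The reason is that each type has a least coverage vector securing a given payoff level. These least vectors are compatible, in that their maximum secures the level against all the corresponding types. An arbitrary strategy can then be compared with threshold strategies one level at a time. We prove three lemmas and then the theorem.

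### A. Coverage required by one type

Fix a level $0<\tau\le\max_tU_t^1$. Let $T_\tau=\{t:U_t^1\ge\tau\}$. For $t\in T_\tau$, let $b_t$ be the least $x\in[0,1]$ with $U_t(x)\ge\tau$. Define
$$\phi_\theta=\max_{t\in T_\tau}A_{\theta t}(b_t),\qquad r_{\theta t}(\tau)=\Big(\frac{R_{\theta t}-\phi_\theta}{L_{\theta t}}\Big)_+\quad(t\in T).$$
Thus $r_{\theta t}(\tau)$ is the coverage that holds the utility of target $t$ down to $\phi_\theta$. It may exceed one.

**Lemma 1.** *If $V_\theta(c)\ge\tau$, then $c\ge r_\theta(\tau)$.*

*Proof.* The attacked target $s$ lies in $T_\tau$ and has $c_s\ge b_s$. Its utility to the attacker is therefore at most $\phi_\theta$. Since $s$ is a best response, $A_{\theta t}(c_t)\le\phi_\theta$ for every $t$. Together with $c\ge0$, this is the claim. ∎

### B. Combining the types

**Definition 3 (Threshold strategy).** For $S\subseteq\Theta$, let $c^{S,\tau}=\max_{\theta\in S}r_\theta(\tau)$, with $c^{\emptyset,\tau}=0$.

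**Lemma 2.** *If $c^{S,\tau}\in C_m$, then $V_\theta(c^{S,\tau})\ge\tau$ for every $\theta\in S$.*

*Proof.* For $t\in T_\tau$ and every type $\theta'$, we have $A_{\theta' t}(b_t)\le\phi_{\theta'}$, hence $r_{\theta' t}(\tau)\le b_t$.

Fix $\theta\in S$ and let $s\in T_\tau$ attain $\phi_\theta$. Then $r_{\theta s}(\tau)=b_s$, so $c^{S,\tau}_s=b_s$. Target $s$ gives this type utility $\phi_\theta$, and no target gives more because $c^{S,\tau}\ge r_\theta(\tau)$. Hence $s$ is a best response, and it pays the defender at least $\tau$. ∎

By Lemmas 1 and 2,
$$W(\tau):=\max_{c\in C_m}p\{\theta:V_\theta(c)\ge\tau\}=\max\{p(S):c^{S,\tau}\in C_m\}.\tag{1}$$
The function $W$ is nonincreasing.

Let $\tau_\theta=\max_{c\in C_m}V_\theta(c)$, which is positive because every target can receive positive coverage. It is computed by solving one linear program for each possible attacked target [2]. The two lemmas also give
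$$r_\theta(\tau)\in C_m\iff\tau\le\tau_\theta.\tag{2}$$
Put $\tau^*=\max_\theta\tau_\theta$ and $W^*=\sup_\tau\tau W(\tau)$.

**Lemma 3.** $W^*\le\mathrm{OPT}\le(1+\ln\kappa)W^*$.

*Proof.* The first inequality follows from (1), since payoffs are nonnegative. For the second, $W$ vanishes above $\tau^*$, so $W^*\le\tau^*$. Every $c\in C_m$ satisfies
$$V(c)=\int_0^{\tau^*}p\{\theta:V_\theta(c)\ge\tau\}\,d\tau\le\int_0^{\tau^*}\min\Big\{1,\frac{W^*}{\tau}\Big\}d\tau=W^*\Big(1+\ln\frac{\tau^*}{W^*}\Big).$$
We have $W^*\ge p_{\min}\tau^*$ because $W(\tau^*)\ge p_{\min}$. We also have $W^*\ge\min_tU_t^0$, since that payoff is secured against all types. Hence $\tau^*/W^*\le\kappa$. ∎

*Proof of Theorem 1.* (a) Every strategy is an $H$-approximation. Moreover $\mathrm{OPT}\le\sum_\theta p_\theta\tau_\theta$. Playing optimally against the type with the largest $p_\theta\tau_\theta$ therefore gives factor $k$.

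(b) The set $C_n$ is closed under maxima. By (1) and (2), $W(\tau)=p(S_\tau)$ with $S_\tau=\{\theta:\tau_\theta\ge\tau\}$. The supremum $W^*$ is thus attained at one of the $k$ values $\tau_\theta$. We try them all and return the best $c^{S_\tau,\tau}$. Its value is at least $W^*$, and Lemma 3 applies.

(c) Try $\tau=\tau^*(1+\varepsilon)^{-j}$ for $j=0,1,\dots$, ending with the first value below $p_{\min}\tau^*$. At each level, discard the types with $\tau_\theta<\tau$ and solve (1) approximately. Levels below $p_{\min}\tau^*$ cannot improve on $\tau^*W(\tau^*)$. Rounding any other level down to the grid loses at most $1+\varepsilon$. The best strategy found has value at least $W^*/((1+\varepsilon)\alpha)$. ∎

## IV. Inapproximability Analysis

We now show that parts (a) and (b) of Theorem 1 are essentially optimal.

**Theorem 2.** *Fix $\varepsilon\in(0,1)$.*

*(a) Approximating $\mathrm{OPT}$ within $k^{1-\varepsilon}$ is NP-hard, both for $m=1$ and for $m=n$.*

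*(b) For every sufficiently large constant $H$, approximating $\mathrm{OPT}$ within $(1-\varepsilon)\ln H$ is NP-hard on games of range at most $H$ with a uniform prior, both for $m=1$ and for $m=n$.*

*(c) Assume SSEH, and let $m=1$ with a uniform prior. For every constant $H>1+\varepsilon$, approximating $\mathrm{OPT}$ within $H-\varepsilon$ is NP-hard on games of range at most $H$. For payoffs in $[0,1]$, it is NP-hard to distinguish $\mathrm{OPT}\ge1-\varepsilon$ from $\mathrm{OPT}\le\varepsilon$.*

The proof occupies the remainder of this section. We use three published results.

**Fact 1** (Zuckerman [14]). For every $\varepsilon>0$, it is NP-hard to approximate the independence number of an $N$-vertex graph within $N^{1-\varepsilon}$.

**Fact 2** (Arora et al. [15], Raz [16]). For every $\gamma>0$ there are finite alphabets $\Sigma_X,\Sigma_Y$ for which the following is NP-hard. The input is a biregular bipartite graph $(X,Y,E)$ with maps $\pi_{xy}:\Sigma_X\to\Sigma_Y$ on its edges. A labeling $\sigma$ satisfies the edge $xy$ if $\pi_{xy}(\sigma(x))=\sigma(y)$. One must distinguish instances where some labeling satisfies every edge (YES) from those where none satisfies more than a $\gamma$ fraction (NO).

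**Fact 3** (Manurangsi [17]). Assume SSEH [18]. For every $\xi>0$, it is NP-hard to distinguish bipartite graphs with $N$ vertices per side that contain a biclique with at least $(1/2-\xi)N$ vertices per side (YES) from those with no biclique with at least $\xi N$ vertices per side (NO).

### A. List games

Fractional coverage lets the defender reorder an attacker's preferences, which would ruin a naive reduction. The following gadget limits this ability.

**Definition 4 (List game).** There is a set $T_0$ of targets with levels $\ell(t)\in[q]$, and a sink $z$ of level $q+1$. Values $a_1>\dots>a_{q+1}>0$ and a number $\eta>0$ are given, and
$$U_t(x)=(1+\eta x)\,a_{\ell(t)}.$$
Each type has a level $i\in[q]$ and a list $\Lambda\subseteq\{t\in T_0:\ell(t)\ge i\}$. Put $\delta=1/((q+1)|T_0|)$ and $\delta_j=(q+1-j)\delta$ for $0\le j\le q+1$. The payoffs of this type are
$$A_t(x)=\begin{cases}(q+1)^{\ell(t)}(\delta_i-x)&t\in\Lambda,\\ \delta(1-x)&t=z,\\ -1-x&\text{otherwise.}\end{cases}$$

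Higher levels are thus worse for the defender and more attractive to the attacker.

**Lemma 4.** *Let $c\in[0,1]^T$, and let $s$ be any best response of a type with level $i$ and list $\Lambda$.*

*(i) Either $s=z$, or $s\in\Lambda$ and $c_s\le\delta_i$.*

*(ii) If some $t\in\Lambda$ has $c_t\le\delta_{i+1}$, then $s\in\Lambda$ and $\ell(s)\ge\ell(t)$.*

*(iii) For $O\subseteq T_0$, let $c^O$ be $0$ on $O\cup\{z\}$ and $\delta_0$ elsewhere. Then $c^O\in C_1$. If $\Lambda\cap O$ is nonempty and contains only targets of level $i$, then $c^O$ earns $a_i$ against this type.*

*Proof.* The sink gives nonnegative utility, which proves (i).

In (ii), target $t$ gives at least $(q+1)^{\ell(t)}\delta$. A listed target of smaller level gives at most $(q+1)^{\ell(t)-1}q\delta$, and the sink gives at most $\delta$. Both amounts are strictly smaller.

In (iii), the total coverage is at most $|T_0|\delta_0=1$. Parts (i) and (ii) force $s\in\Lambda\cap O$. ∎

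In the next two reductions, the good strategy lies in $C_1$ and the upper bound holds on all of $[0,1]^T$. They therefore apply to every $m$.

### B. Hardness in the number of types

*Proof of Theorem 2(a).* Let $G$ be a graph on $[N]$, with $N\ge2$ and independence number $\iota$. Take $q=N$, $T_0=[N]$, $\ell(v)=v$, $a_v=N^{-v}$ and $\eta=1$. Type $v\in[N]$ has level $v$ and prior $1/(Za_v)$, where $Z$ normalizes the prior. Its list consists of $v$ and its neighbors $u>v$.

Applying Lemma 4(iii) to a maximum independent set gives $Z\cdot\mathrm{OPT}\ge\iota$.

Conversely, fix $c$ and let $I$ be the set of types $v$ that attack target $v$. Suppose that $v<u$ are adjacent and both belong to $I$. Lemma 4(i) gives $c_u\le\delta_u\le\delta_{v+1}$. By Lemma 4(ii), type $v$ then attacks a target of level at least $u$, a contradiction. So $I$ is independent.

A type in $I$ contributes at most $2$ to $ZV(c)$, and any other type contributes at most $2/N$. Hence
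$$\iota\le Z\cdot\mathrm{OPT}\le2\iota+2\le4\iota.$$
Since $k=N$, Fact 1 with $\varepsilon/2$ in place of $\varepsilon$ completes the proof. ∎

### C. Hardness with bounded payoffs

Fix integers $\nu,q\ge2$, and set
$$\rho=1+1/\nu,\qquad M=q\nu,\qquad\gamma=1/(qM^2).$$
Take an instance from Fact 2. We build a list game with $T_0=X\times\Sigma_X\times[q]$, where the last coordinate is the level. Let $\eta=1/\nu$, $a_i=q\rho^{q-i}$ for $i\le q$, and $a_{q+1}=1$. The range is $q\rho^q$.

A random *test* $\omega=(y,x_1,\dots,x_M,B,d)$ is drawn as follows:

- $y\in Y$ is uniform, and $x_1,\dots,x_M$ are independent uniform neighbors of $y$;
- $B\subseteq\Sigma_Y$ contains each label independently with probability $1/\nu$;
- $d\in[M]$ is uniform.

For each test $\omega$ and each $i\in[q]$ there is a type $(\omega,i)$ of level $i$. Its prior is $\Pr(\omega)/(Za_i)$, where $Z=\sum_{i\le q}1/a_i$. Its list contains

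- the *own targets* $(x_d,\sigma,i)$ for all $\sigma\in\Sigma_X$;
- the *decoys* $(x_e,\sigma,j)$ with $e\in[M]$, $j>i$ and $\pi_{x_ey}(\sigma)\in B$.

The game has polynomial size, and
$$ZV(c)=\mathbb E_\omega\sum_{i=1}^q\frac{V_{(\omega,i)}(c)}{a_i}.\tag{3}$$
The priors are proportional to integers bounded in terms of $\nu$ and $q$. Duplicating types therefore makes the prior uniform.

**Lemma 5.** *In a NO instance, for every $c$, the expected number of levels $i$ at which $(\omega,i)$ attacks an own target is at most $3$.*

The proof is in the Appendix.

*Proof of Theorem 2(b).* In a YES instance, take a satisfying labeling $\sigma$ and let $O=\{(x,\sigma(x),i):x\in X,\ i\in[q]\}$. If $\sigma(y)\notin B$, then $O$ contains an own target of $(\omega,i)$ and none of its decoys. Lemma 4(iii) and (3) give
$$Z\cdot\mathrm{OPT}\ge(1-1/\nu)q.$$

In a NO instance, fix $c$ and split the sum in (3) according to the attacked target.

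*The sink.* Each such term is at most $\rho/a_i\le\rho/q$, so these terms total at most $\rho$.

*Decoys.* Fix $\omega$, and let $i^*$ be the largest level whose type attacks a decoy, if there is one. Call that decoy $t$. Then $\ell(t)>i^*$ and $c_t\le\delta_{i^*}$. For each $i<i^*$, target $t$ is also listed by $(\omega,i)$, and $c_t\le\delta_{i+1}$. By Lemma 4(ii), every type $(\omega,i)$ with $i\le i^*$ therefore attacks a target of level at least $i^*+1$. The decoy terms total at most
$$\rho\sum_{i\le i^*}\frac{a_{i^*+1}}{a_i}\le\rho\sum_{j\ge1}\rho^{-j}=\rho\nu.$$

*Own targets.* Each such term is at most $\rho$. By Lemma 5, their expected total is at most $3\rho$.

Thus $Z\cdot\mathrm{OPT}\le\rho(\nu+4)$, and the ratio between the two cases is at least
$$\frac{q(\nu-1)}{(\nu+1)(\nu+4)}.$$
Choose $\nu$ so that $\nu(\nu-1)/((\nu+1)(\nu+4))>1-\varepsilon/2$. Given $H$, let $q$ be the largest integer with $q\rho^q\le H$. Then $\ln H<(q+1)/\nu+\ln(q+1)$. For large $H$, the ratio exceeds $(1-\varepsilon)\ln H$. ∎

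This bound also applies to a defender who learns online. In each of $K$ rounds she chooses a coverage vector and then observes the attacker's type. Her *$\alpha$-regret* is $1/\alpha$ times the total payoff of the best fixed vector, minus her own total payoff.

**Corollary 1.** *Fix $\alpha\ge1$ and $\beta<1$, and let payoffs lie in $[0,1]$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized algorithm with polynomial time per round has expected $\alpha$-regret at most $K^\beta$ times a polynomial in the size of the game.*

*Proof.* Take the games of Theorem 2(b) with $\varepsilon=1/2$ and $\ln H>8\alpha$. Scale the largest payoff to one, so that $\mathrm{OPT}\ge1/H$. Run the algorithm on types drawn independently from the prior.

For a polynomial $K$, the vector $c$ played in a uniformly random round satisfies $\mathbb EV(c)\ge\mathrm{OPT}/(2\alpha)$. Since $V(c)\le\mathrm{OPT}$, it is a $4\alpha$-approximation with probability at least $1/(4\alpha)$. We can evaluate $V$ and repeat. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. ∎

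### D. Hardness with a single resource

Let $(P,Q,E)$ be a graph from Fact 3. Say that $\theta\in P^s$ *conflicts* with $t\in Q^s$ if $\theta_j$ and $t_j$ are nonadjacent for every $j\in[s]$. Taking this power raises the fraction of types that can be served from one half to almost one. The next lemma, proved in the Appendix, shows that it preserves the NO case.

**Lemma 6.** *In a NO instance, let $F\subseteq Q^s$ have density at least $2s\xi$. Then at most a $(2^s-1)\xi$ fraction of $P^s$ conflicts with no member of $F$.*

*Proof of Theorem 2(c).* Fix a small $\zeta>0$. Choose $s$ with $(2/3)^s\le\zeta$ and put $\mu=3^{-s}$. Choose $\xi\le1/6$ with $2^s\xi\le\zeta$ and $2s\xi\le\mu/2$. We may assume $N\ge2$.

The types are the members of $P^s$, with the uniform prior. The targets are the members of $Q^s$ and one further target $g$. Put $u=1/((1-\mu/2)N^s)$ and
$$A_{\theta t}(x)=\begin{cases}-x&t=g,\\ u-x&\theta\text{ conflicts with }t,\\ -2-x&\text{otherwise.}\end{cases}$$

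In a YES instance, let $P_0\times Q_0$ be the biclique. The set $Q_0^s$ has density at least $\mu$. Leave $Q_0^s$ and $g$ uncovered, and give every other target coverage $1/((1-\mu)N^s)>u$. This uses at most one resource. A type with a coordinate in $P_0$ conflicts with no member of $Q_0^s$, so it strictly prefers $g$. Such types have probability at least $1-(2/3)^s\ge1-\zeta$.

In a NO instance, fix $c\in C_1$. The set $F=\{t\in Q^s:c_t<u\}$ has density at least $\mu/2$. A type that conflicts with a member of $F$ does not attack $g$. By Lemma 6, target $g$ is attacked with probability at most $\zeta$.

Now let $(U_g^0,U_g^1)=(H-\zeta,H)$, and let $(U_t^0,U_t^1)=(1,1+\zeta)$ for the other targets. Then $\mathrm{OPT}\ge(1-\zeta)(H-\zeta)$ in the YES case and $\mathrm{OPT}\le\zeta H+1+\zeta$ in the NO case. The ratio tends to $H$ as $\zeta\to0$.

Using the pairs $(1-\zeta,1)$ and $(0,\zeta)$ instead gives the bounds $(1-\zeta)^2$ and $2\zeta$. This proves the additive statement. ∎

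## V. A Numerical Example

We illustrate Theorem 1 with three targets and ample resources. Let
$$U_1(x)=4+4x,\qquad U_2(x)=2+2x,\qquad U_3(x)=1+x.$$
There are two equally likely types, with all $L_{\theta t}=1$ and reward vectors $(1,\tfrac32,0)$ and $(0,1,\tfrac32)$. Their separate optima are $6$ and $3$, so the algorithm examines two levels.

| Strategy | Coverage | Payoffs against the two types | Value |
|---|---|---|---|
| Threshold $6$ | $(\tfrac12,1,0)$ | $6$ and $1$ | $3.5$ |
| Threshold $3$ | $(0,\tfrac12,1)$ | $4$ and $3$ | $3.5$ |
| Optimal | $(\tfrac12,1,1)$ | $6$ and $2$ | $4$ |

The trade-off arises at target 2. Covering it heavily steers the first type toward target 1, which suits the defender. It also steers the second type toward target 3, which does not. The list games of Section IV repeat this conflict across many payoff levels.

## VI. Concluding Remarks

We determined the worst-case approximability of commitment in Bayesian security games in three regimes.

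| Regime | Achievable | Hard | Assumption |
|---|---|---|---|
| Unrestricted payoffs and prior | $k$ | $k^{1-\varepsilon}$ | P ≠ NP |
| Large range $H$, ample resources | $1+\ln H$ | $(1-\varepsilon)\ln H$ | P ≠ NP |
| Range $H$, one resource | $H$ | $H-\varepsilon$ | SSEH and P ≠ NP |

The last row is conditional on SSEH. From P ≠ NP alone, we prove only the bound $(1-\varepsilon)\ln H$ for one resource. Theorem 1(c) identifies what a stronger result would need: a lower bound growing faster than $\ln H$ would rule out every constant-factor algorithm for union packing. It also shows where structure can help. Any family of games whose packing problems can be approximated within a constant admits an efficient defense with a logarithmic guarantee.

## References

[1] M. Tambe. *Security and Game Theory.* Cambridge University Press, 2011.

[2] V. Conitzer and T. Sandholm. Computing the optimal strategy to commit to. *EC*, 2006.

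[3] C. Kiekintveld, M. Jain, J. Tsai, J. Pita, F. Ordóñez, and M. Tambe. Computing optimal randomized resource allocations for massive security games. *AAMAS*, 2009.

[4] P. Paruchuri, J. Pearce, J. Marecki, M. Tambe, F. Ordóñez, and S. Kraus. Playing games for security: An efficient exact algorithm for solving Bayesian Stackelberg games. *AAMAS*, 2008.

[5] C. Kiekintveld, J. Marecki, and M. Tambe. Approximation methods for infinite Bayesian Stackelberg games: Modeling distributional payoff uncertainty. *AAMAS*, 2011.

[6] Y. Li, V. Conitzer, and D. Korzhyk. Catcher-evader games. *IJCAI*, 2016.

[7] J. Letchford, V. Conitzer, and K. Munagala. Learning and approximating the optimal strategy to commit to. *SAGT*, 2009.

[8] M.-F. Balcan, A. Blum, N. Haghtalab, and A. Procaccia. Commitment without regrets: Online learning in Stackelberg security games. *EC*, 2015.

[9] V. Guruswami, J. Hartline, A. Karlin, D. Kempe, C. Kenyon, and F. McSherry. On profit-maximizing envy-free pricing. *SODA*, 2005.

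[10] G. Berbeglia and G. Joret. Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. *Algorithmica*, 2020.

[11] A. Aouad, V. Farias, R. Levi, and D. Segev. The approximability of assortment optimization under ranking preferences. *Operations Research*, 2018.

[12] P. Chalermsook, B. Laekhanukit, and D. Nanongkai. Independent set, induced matching, and pricing: Connections and tight (subexponential time) approximation hardnesses. *FOCS*, 2013.

[13] U. Feige. A threshold of ln n for approximating set cover. *J. ACM*, 1998.

[14] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing*, 2007.

[15] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.

[16] R. Raz. A parallel repetition theorem. *SIAM J. Computing*, 1998.

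[17] P. Manurangsi. Inapproximability of maximum biclique problems, minimum k-cut and densest at-least-k-subgraph from the Small Set Expansion Hypothesis. *Algorithms*, 2018.

[18] P. Raghavendra and D. Steurer. Graph expansion and the Unique Games Conjecture. *STOC*, 2010.

## Appendix

*Proof of Lemma 5.* For $x\in X$, let $h(x)$ be the largest level $j$ at which some target $(x,\sigma,j)$ has coverage at most $\delta_j$, and let $\sigma(x)$ be such a label. If there is no such level, put $h(x)=0$ and choose $\sigma(x)$ arbitrarily. For a test $\omega$, define
$$w_e=\pi_{x_ey}(\sigma(x_e)),\qquad\lambda=\max\{h(x_e):w_e\in B\},$$
with $\lambda=0$ if no $w_e$ lies in $B$.

Suppose that $(\omega,i)$ attacks an own target. Lemma 4(i) gives $i\le h(x_d)$. We also have $\lambda\le i$. Otherwise some decoy $(x_e,\sigma(x_e),\lambda)$ has coverage at most $\delta_\lambda\le\delta_{i+1}$, and Lemma 4(ii) excludes the own targets. The number of such levels $i$ is therefore at most
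$$1+q\,\mathbf 1\{h(x_d)>\lambda\}.\tag{4}$$

We next bound the probability that $h(x_d)>\lambda$. Label each $y$ by the most frequent value of $\pi_{xy}(\sigma(x))$ among its neighbors. By regularity, this labeling satisfies a fraction of the edges at least $\Pr(w_1=w_2)$. Hence $\Pr(w_1=w_2)\le\gamma$, and the labels $w_1,\dots,w_M$ are distinct except with probability at most $M^2\gamma=1/q$.

Condition on $y,x_1,\dots,x_M$ for which they are distinct, and order the indices by nonincreasing $h(x_e)$. The events $w_e\in B$ are independent and each has probability $1/\nu$. Every index with $h(x_e)>\lambda$ precedes the first index for which this event occurs. The expected number of such indices is thus at most $\nu$. Since $d$ is uniform and independent, the conditional probability that $h(x_d)>\lambda$ is at most $\nu/M=1/q$.

Altogether $\Pr(h(x_d)>\lambda)\le2/q$, and the expectation of (4) is at most $3$. ∎

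*Proof of Lemma 6.* We use induction on $s$. For $s=1$, the vertices of $P$ that conflict with no member of $F$ form a biclique with $F$. Whenever $F$ has density at least $\xi$, they must therefore have density below $\xi$.

Let $s>1$. For $v\in Q$, write $F_v=\{t\in Q^{s-1}:(v,t)\in F\}$. Let $Q'$ be the set of $v$ for which $F_v$ has density at least $2(s-1)\xi$. Since $F$ has density at least $2s\xi$, the set $Q'$ has density at least $2\xi$.

Say that $\theta\in P^{s-1}$ *misses* $v$ if it conflicts with no member of $F_v$. By induction, each $v\in Q'$ is missed by at most a $(2^{s-1}-1)\xi$ fraction of these tuples. By Markov's inequality, at most a $2(2^{s-1}-1)\xi$ fraction of the tuples miss more than half of $Q'$.

For any other $\theta$, the members of $Q'$ that it does not miss have density at least $\xi$ in $Q$. By the case $s=1$, all but a $\xi$ fraction of the vertices $v'\in P$ conflict with one of them. For each such $v'$, the tuple $(v',\theta)$ conflicts with a member of $F$. The exceptional fraction of $P^s$ is therefore at most $2(2^{s-1}-1)\xi+\xi=(2^s-1)\xi$. ∎
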